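\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Selections of the Inverse Joint Numerical Range Map]{Chern Numbers and Continuous Selections of the Inverse Joint Numerical Range Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A60, 47A12; Secondary 54C65, 55R25}
\keywords{Joint numerical range; inverse continuity; continuous selections; Chern number; quadratic maps}

\begin{abstract}
Given $m$ self-adjoint operators on a complex Hilbert space, let $f_A$ send a unit vector to its $m$ expectation values. We prove that, when the operators are large compared with $m$, every continuous selection of $f_A^{-1}$ on the boundary of the convex hull of the joint numerical range extends to the whole convex hull. This settles the selection problem for generic Hermitian matrices of size $n\ge m^2$. For three matrices, a continuous selection exists if and only if a Chern number vanishes. For four or more, one exists if and only if the joint numerical range is convex. Examples built from unstable homotopy classes show that the extension theorem needs a size hypothesis that is at least quadratic in $m$.
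\end{abstract}
\maketitle

\section{Introduction}

Let $A=(A_1,\ldots,A_m)$, $m\ge 2$, be bounded self-adjoint operators on a complex Hilbert space $\HH$ of finite or infinite dimension. The \textit{joint numerical range} $F(A)\subset\R^m$ is the set of values of
$$f_A(x)=(\langle A_1x,x\rangle,\ldots,\langle A_mx,x\rangle),\qquad \|x\|=1.$$
We write $K(A)$ for its closed convex hull. When $m=2$, $F(A)$ is the classical numerical range of $A_1+iA_2$. It is convex when $m=2$, and when $m=3$ and $\dim\HH\ge3$ \cite{AP}, but not in general. A \textit{continuous selection} of $f_A^{-1}$ on a set $X\subseteq\R^m$ is a continuous map $g$ from $X$ to the unit sphere of $\HH$ with $f_A(g(z))=z$. In physical terms, $g$ prepares a pure state with prescribed expectation values, continuously in those values.

For $m=2$ the continuity of $f_A^{-1}$ is well understood. Following \cite{CJKLS}, call $f_A^{-1}$ \textit{weakly continuous} at $z$ if $f_A$ is open, as a map onto $F(A)$, at some pre-image of $z$. The points where this fails were found for matrices in \cite{LLS} and studied for operators in \cite{LS}. Weis \cite{Weis} linked inverse continuity to maximum-entropy inference. Lins and Parihar \cite{LP} proved that if $f_A^{-1}$ is weakly continuous everywhere, for a pair of Hermitian matrices, then it has a continuous selection on $F(A)$. They choose a selection on the boundary and carry it across chords by means of $2$-by-$2$ compressions. That step is confined to the plane, since for $m\ge3$ the range of a $2$-by-$2$ compression is usually a hollow ellipsoid. For more observables there are results on convexity \cite{GJK} and star-shapedness \cite{LiPoon}, and there is a recent path lifting theorem for the related Schur--Horn map \cite{Tam}. We know of no earlier criterion for a continuous selection.

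For a unit vector $u\in\R^m$, let $u\cdot A=\sum u_jA_j$ and
$$\lambda_r(u)=\sup_{\dim V=r}\ \min_{x\in V,\ \|x\|=1}\langle (u\cdot A)x,x\rangle .$$
For matrices this is the $r$th largest eigenvalue of $u\cdot A$. We call $\lambda_1(u)I-u\cdot A$ a \textit{supporting operator}. A point $z\in\R^m$ is \textit{$r$-deep} if $u\cdot z<\lambda_r(u)$ for every unit vector $u$. For a pair of matrices, the $r$-deep points form the interior of the rank-$r$ numerical range \cite{LiSze}.

Our main theorem reduces the selection problem to the boundary, for any number of operators.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] There is an $m$-deep point.
\item[(b)] Every supporting operator has rank at least $2^mm^2$.
\end{enumerate}
Then every continuous selection of $f_A^{-1}$ on $\partial K(A)$ extends to a continuous selection on $K(A)$. More generally, there is an interior point $z_0$ of $K(A)$ such that every continuous selection on a set $X\subseteq\partial K(A)$ extends to the union of the segments $[z_0,z]$, $z\in X$. In case {\rm(a)}, $z_0$ may be any $m$-deep point.
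\end{theorem}

Condition (a) holds whenever every nontrivial real linear combination of $I,A_1,\ldots,A_m$ has rank at least $m^2$. It also holds for generic matrices of size $n\ge m^2$. Here \textit{generic} means outside a closed semialgebraic set of positive codimension.

Suppose that $\lambda_1(u)$ is an isolated eigenvalue of $u\cdot A$ with the same finite multiplicity $\mu$ for every $u$. We then say that $A$ has \textit{constant multiplicity} $\mu$. The eigenspaces form a complex vector bundle $\EE_A$ over $S^{m-1}$, which Gutkin, Jonckheere and Karow \cite{GJK} used to study convexity. If $m=3$ and $\mu=1$, its Chern number $c(A)\in\Z$ is the invariant familiar from Berry's phase \cite{Simon}.

\begin{theorem}\label{thm:bundle}
Let $A$ have constant multiplicity $\mu$. Assume that $\dim\HH\ge 2^mm^2+\mu$, or that there is an $m$-deep point. Then $f_A^{-1}$ has a continuous selection on $F(A)$ if and only if $\EE_A$ has a nowhere zero section. In particular, when $\mu=1$ a continuous selection fails to exist exactly when $m=3$ and $c(A)\ne0$.
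\end{theorem}

\begin{theorem}\label{thm:generic}
Let $A$ be a generic $m$-tuple of $n$-by-$n$ Hermitian matrices, with $n\ge m^2$.
\begin{enumerate}
\item If $m=3$, then $c(A)$ is defined, and $f_A^{-1}$ has a continuous selection on $F(A)$ if and only if $c(A)=0$.
\item If $m\ge4$, then $f_A^{-1}$ has a continuous selection on $F(A)$ if and only if $F(A)$ is convex.
\end{enumerate}
\end{theorem}

In each part, both alternatives occur on open sets of tuples. When $c(A)\neq0$ in part (1), selections still exist near every point. Thus the theorem of Lins and Parihar fails for three matrices, and generically the Chern number accounts for the whole failure.

The proofs rest on Theorem \ref{thm:lift}, which solves systems of quadratic equations continuously in a parameter, also at singular points. Its index hypothesis is modeled on the second order open mapping theorems of control theory \cite[Chapter 20]{AS}. Indices of this kind are also known to govern the homology of intersections of quadrics \cite{AL}. The idea of pushing a low dimensional family past critical points of high index is classical in critical point theory; see \cite{LaSo}. What we need is a version whose constants are uniform over all singularities and all scales. Sliding toward a central point is also the idea behind the star-shapedness results of \cite{LiPoon}.

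\section{Preliminaries}

Put $A_0=I$. For $w=(w_0,\ldots,w_m)\in\R^{m+1}$ let $A_w=\sum_{j\ge0}w_jA_j$, and let $e_0=(1,0,\ldots,0)$. We extend $f_A$ to the homogeneous quadratic map
$$Q(x)=(\|x\|^2,\langle A_1x,x\rangle,\ldots,\langle A_mx,x\rangle),\qquad x\in\HH .$$
We say that $B\ge\gamma$ \textit{on a subspace} $V$ if the quadratic form of $B$ is at least $\gamma\|x\|^2$ for all $x\in V$. The function $\lambda_r$ is continuous in $u$ and in $A$, and $\lambda_1$ is the support function of $K(A)$. Hence the $r$-deep points form an open subset of the interior of $K(A)$.

We use three facts about the covering dimension of separable metric spaces \cite{HW}. The space $\R^m$ has dimension $m$. Dimension does not increase on passing to a subspace. If $\dim P\le d$, then every continuous map from a closed subset of $P$ to $S^d$ extends to $P$ \cite[Theorem VI 4]{HW}.

The first lemma is a form of the centerpoint argument; compare \cite{LPS}.

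\begin{lemma}\label{lem:deep}
Let $k\ge1$ and $\dim\HH\ge r$, and suppose that $(A_1,\ldots,A_k)$ has no $r$-deep point. Then there are a subspace $U\subseteq\R^k$ of some dimension $j\ge1$ and a closed subspace $E\subseteq\HH$ of codimension at most $(j+1)(r-1)$ such that $u\cdot A$ acts on $E$ as a scalar for every $u\in U$. In particular, an $r$-deep point exists if every nontrivial real combination of $I,A_1,\ldots,A_k$ has rank greater than $(k+1)(r-1)$.
\end{lemma}

\begin{proof}
The function $z\mapsto\max_{|u|=1}(u\cdot z-\lambda_r(u))$ attains its minimum $t$ at some $z_0$, and $t\ge0$ by assumption. The origin lies in the convex hull of the vectors $u$ that attain the maximum at $z_0$, since otherwise the function would decrease in a separating direction. A minimal such collection $u_0,\ldots,u_j$ spans a subspace $U$ of dimension $j\ge1$, and $\sum c_iu_i=0$ with $c_i>0$ and $\sum c_i=1$. The operators $B_i=u_i\cdot A-\lambda_r(u_i)I$ then satisfy $\sum c_iB_i=tI$.

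By the definition of $\lambda_r$, the spectral subspace of $B_i$ for $(-\infty,0]$ has codimension at most $r-1$. Let $E$ be the intersection of these subspaces. For $x\in E$, the numbers $\langle B_ix,x\rangle$ are nonpositive and their weighted sum is $t\|x\|^2\ge0$. So they all vanish, and the spectral theorem gives $B_ix=0$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $n\ge m^2$. A generic $m$-tuple of $n$-by-$n$ Hermitian matrices has an $m$-deep point. Moreover, whenever $u\cdot A$ has an eigenspace $E$ of dimension $\mu\ge2$ for a unit vector $u$, the compressions of $I,A_1,\ldots,A_m$ span the space of Hermitian operators on $E$.
\end{lemma}

\begin{proof}
The exceptional sets are semialgebraic, so it is enough to count dimensions. The $e$-dimensional subspaces of $\C^n$ depend on $2e(n-e)$ real parameters. A Hermitian matrix acts on a given one as a given scalar under $2en-e^2$ independent real conditions.

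In Lemma \ref{lem:deep} with $k=r=m$, the subspace $U$ and the scalars depend on $j(m+1-j)$ parameters. The tuples for which $E$ contains an $e$-dimensional subspace therefore have codimension at least
$$(j-1)(2en-e^2)+e^2-j(m+1-j).$$
If $j=1$, then $\dim E\ge n-2(m-1)\ge m$, and $e=m$ gives $m^2-m>0$. If $j\ge2$, then $\dim E\ge n-(m^2-1)\ge1$. Here $e=1$ gives a positive number, because $j(m+1-j)\le2(j-1)(m-1)$.

If the compressions to an eigenspace $E$ fail to span, some traceless Hermitian operator $Y$ on $E$ of norm one is orthogonal to all of them. The vector $u$, the eigenvalue, $E$ and $Y$ depend on $(m-1)+1+2\mu(n-\mu)+(\mu^2-2)$ parameters. They impose $2\mu n-\mu^2$ conditions on $u\cdot A$, and $m-1$ further conditions on the matrices $v\cdot A$ with $v\perp u$. The conditions outnumber the parameters by one.
\end{proof}

\section{Selections on the Boundary}

For matrices, the description of the boundary in the next lemma is essentially in \cite{GJK}.

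\begin{lemma}\label{lem:boundary}
Suppose that $A$ has constant multiplicity $\mu$ and that $K(A)$ has nonempty interior. Then $\partial K(A)\subseteq F(A)$, and there is a homeomorphism $z:S^{m-1}\to\partial K(A)$ such that $f_A^{-1}(z(u))$ is the unit sphere of the fiber $E_u$ of $\EE_A$. Consequently, continuous selections on $\partial K(A)$ correspond to unit sections of $\EE_A$. If $\EE_A$ has no nowhere zero section, there is no continuous selection on the interior of $K(A)$ either.
\end{lemma}

\begin{proof}
Extend $\lambda_1$ homogeneously to $\R^m$. Fix $u_0\ne0$ and a small circle around $\lambda_1(u_0)$. For $u$ near $u_0$, the Riesz projection $\Pi(u)$ of $u\cdot A$ for this circle is smooth in $u$ and has rank $\mu$. The circle encloses $\lambda_1(u)$, which has multiplicity $\mu$, so it encloses no other spectrum. Hence $\lambda_1(u)=\mu^{-1}\tr(\Pi(u)\,u\cdot A)$ is smooth. By compactness, the gap between $\lambda_1(u)$ and the rest of the spectrum is bounded below on $S^{m-1}$.

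Since the support function is differentiable, the face of $K(A)$ with outer normal $u$ is the single point $z(u)=\nabla\lambda_1(u)$. A unit vector is mapped into this face exactly when it lies in $E_u$. The map $z$ is continuous and onto $\partial K(A)$.

Suppose that $z(u)=z(u')$ with $u'\ne u$. Then $u'\neq-u$, because $K(A)$ has interior, and $E_u=E_{u'}$. For $v$ on the great circle through $u$ and $u'$, the operator $v\cdot A$ acts on $E_u$ as the scalar $v\cdot z(u)$. The set of such $v$ with $\lambda_1(v)=v\cdot z(u)$ is closed and nonempty, and it is open because of the gap. So it contains $-u$, which places $K(A)$ in a hyperplane. This contradiction shows that $z$ is a homeomorphism.

Finally, let $g$ be a continuous selection on the interior, and let $z_0$ be an interior point. Put $x(u)=g((1-\epsilon)z(u)+\epsilon z_0)$. If $\epsilon>0$ is small, then $\lambda_1(u)-\langle(u\cdot A)x(u),x(u)\rangle$ is smaller than the gap for every $u$. So $\Pi(u)x(u)$ is a nowhere zero section.
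\end{proof}

\begin{lemma}\label{lem:crossing}
Let $A$ be generic as in Lemma \ref{lem:generic}, and suppose that $\lambda_1(u)$ is a multiple eigenvalue for some unit vector $u$. Then $m\ge4$, $F(A)$ is not convex, and $f_A^{-1}$ has no continuous selection on $F(A)$.
\end{lemma}

\begin{proof}
Let $E$ be the eigenspace and $\mu=\dim E\ge2$. The compressions of $I,A_1,\ldots,A_m$ span a space of dimension $\mu^2$, and they satisfy a linear relation since $u\cdot A$ is scalar on $E$. Thus $m\ge\mu^2\ge4$. Because they span, $f_A(x)$ determines $xx^*$ for unit vectors $x\in E$. So the intersection of $F(A)$ with the supporting hyperplane normal to $u$ is homeomorphic to $\C P^{\mu-1}$, and is not convex. Over this set $f_A$ is the Hopf fibration $S^{2\mu-1}\to\C P^{\mu-1}$. This has no section, because the base has nonzero second homology and the total space does not.
\end{proof}

\section{Constructing the Extension}

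A boundary selection can be scaled to give vectors with the correct values of $\langle A_jx,x\rangle$ in the interior, but these vectors are too short. The next theorem lengthens them without changing those values. The reader may take $k=m$ and $E=\HH$ at first; the general case is needed only for condition (b).

\begin{theorem}\label{thm:lift}
Let $P$ be a separable metric space of dimension at most $d$, and let $2r\ge m+d$. Let $A=A(p)$, $p\in P$, be a bounded, norm continuous family of $m$-tuples. Let $0\le k\le m$, and let $E\subseteq\HH$ be a closed subspace with $\dim E\ge r$. Assume that $A_jE=0$ for $j>k$, and that $E=\HH$ if $k=m$. Suppose there is $\gamma>0$ such that, for each $p$ and each unit vector $u\in\R^k$, we have $\sum_{j=1}^ku_jA_j(p)\ge\gamma$ on some $r$-dimensional subspace of $E$.

Then there is a constant $C$ with the following property. For all continuous $x:P\to\HH$, $\tau:P\to[0,\infty)$ and $\xi:P\to\R^k$ with $|\xi|\le\gamma\tau/4$, there is a continuous $y:P\to E$ such that
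$$Q(x+y)=Q(x)+(\tau,\xi,0),\qquad \|y\|\le C\sqrt\tau .$$
\end{theorem}

We begin with a general position lemma.

\begin{lemma}\label{lem:position}
Let $P$ be as above, and let $E$ be a real Hilbert space. Let $B(p)$ be a norm continuous family of bounded operators on $E$, let $g:P\to E$ be continuous, and let $\epsilon>0$. There is a continuous $\tilde g:P\to E$ with $\|\tilde g-g\|\le\epsilon$ such that $B\tilde g\ne0$ wherever $B$ has rank greater than $d$.
\end{lemma}

\begin{proof}
The set where the rank exceeds $d$ is open. It is a union of closed sets $P_1,P_2,\ldots$ for which there are linear isometries $J_i:\R^{d+1}\to E$ with $BJ_i$ injective on $P_i$. Put $g_0=g$, and suppose that $Bg_{i-1}\neq0$ on $P_1\cup\dots\cup P_{i-1}$. Choose a positive continuous function $\epsilon_i\le2^{-i}\epsilon$ on $P$ such that $\epsilon_i\|B\|\le2^{-i}\|Bg_{i-1}\|$ on this closed set.

On $P_i$, the Moore--Penrose left inverse $L$ of $BJ_i$ is continuous. Put $\phi=LBg_{i-1}$. Extend $\phi/|\phi|$ from the closed set $\{p\in P_i:|\phi|\ge\epsilon_i\}$ to a continuous $\omega:P\to S^d$, and let $g_i=g_{i-1}+\epsilon_iJ_i\omega$. On $P_i$ we have $LBg_i=\phi+\epsilon_i\omega\ne0$. On the earlier sets, $\|Bg_i\|\ge(1-2^{-i})\|Bg_{i-1}\|$. Since $\prod(1-2^{-i})>0$, the uniform limit of the $g_i$ has the required properties.
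\end{proof}

For the proof of Theorem \ref{thm:lift}, multiply $A_1,\ldots,A_m$ by $2/\gamma$, so that $\gamma=2$. Adding a vector of $E$ does not change the last $m-k$ coordinates of $Q$. We drop these coordinates and regard $Q$ as a map into $\R^{k+1}$. Let $M=\sup_p(\sum_{j=0}^k\|A_j(p)\|^2)^{1/2}\ge1$.

The next lemma moves $Q(x)$ a definite distance in a prescribed direction. It is essential that the constant does not depend on $x$.

\begin{lemma}\label{lem:step}
There is $c\in(0,1)$, depending only on $M$, with the following property. Let $P'\subseteq P$, and let $x:P'\to\HH$, $w:P'\to S^k$ and $h:P'\to(0,\infty)$ be continuous, with $w_0\ge-\frac12$. Then there is a continuous $y:P'\to E$ with $\|y\|\le2\sqrt h$ such that $\Delta=Q(x+y)-Q(x)$ satisfies
$$w\cdot\Delta\ge ch,\qquad |\Delta|\le7Mh .$$
\end{lemma}

\begin{proof}
Replacing $x$ by $x/\sqrt h$, we may assume that $h=1$. Regard $E$ as a real Hilbert space with inner product $(y,y')=\re\langle y,y'\rangle$, and let $\Pi$ be the orthogonal projection onto $E$. Write $w=(w_0,u)$. Since $w_0\ge-\frac12$ and $|w|=1$, we have $w_0+2|u|\ge1$. So at each point of $P'$,
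\begin{equation}\label{eq:V}
A_w\ge1\ \text{ on a subspace $V\subseteq E$ of real dimension } 2r .
\end{equation}
Define $T:E\to\R^{k+1}$ by $Ty=\big(2(A_jx,y)\big)_{j=0}^k$, so that $\Delta=Ty+Q(y)$. Put
$$g=T^*w,\qquad G=\Pi A_w|_E-T^*T .$$
These depend continuously on $p$, we have $G\le M$, and
\begin{equation}\label{eq:gain}
(g,y)+(Gy,y)=w\cdot\Delta-|Ty|^2 .
\end{equation}
It suffices to find a continuous $y$ with $\|y\|\le2$ for which \eqref{eq:gain} is at least $c$. Indeed, then $w\cdot\Delta\ge c$ and $|Ty|^2\le|Ty|+4M$. This gives $|Ty|\le3M$ and $|\Delta|\le7M$.

\smallskip
\textit{Step 1.} Let $\delta=1/(100M)$. We claim that at each point at least one of the following holds:
\begin{enumerate}
\item[(i)] $((I+T^*T)^{-1}g,g)\ge\delta^2$;
\item[(ii)] $G\ge\frac13$ on a real subspace of dimension $d+1$.
\end{enumerate}
Suppose that (i) fails, and let $w'=(I+TT^*)^{-1}w$. Then $w-w'=TT^*w'$, so
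$$|w-w'|^2+\|T^*w'\|^2=(T^*w',T^*w)=((I+T^*T)^{-1}g,g)<\delta^2 .$$
The subspace $N=\{y\in E:Ty\in\R w'\}$ has real codimension at most $k$ in $E$. For $y\in N$,
\begin{equation}\label{eq:N}
|Ty|=|(T^*w',y)|/|w'|\le2\delta\|y\| .
\end{equation}
If $k<m$, then $V\cap N$ has dimension at least $2r-k\ge d+1$. On it $G\ge1-4\delta^2$, by \eqref{eq:V} and \eqref{eq:N}, so (ii) holds.

Now let $k=m$, so that $E=\HH$. If $\|x\|\le1/(4M)$, then $\|T\|\le\frac12$ and $G\ge\frac34$ on $V$, so again (ii) holds. Otherwise let $\hat x=x/\|x\|$. Since $T^*w'=2A_{w'}x$,
$$\|A_w\hat x\|\le\frac{\delta}{2\|x\|}+M\delta\le0.03 .$$
Thus $\hat x\notin V$, and $V'=(V+\R\hat x)\cap N$ has dimension at least $2r+1-m\ge d+1$. Let $y=v+t\hat x$ be a unit vector in $V'$, with $v\in V$. The zeroth coordinate of $Ty$ is $2(x,y)$, so \eqref{eq:N} gives $|(\hat x,y)|\le0.04$. As $\|v\|$ is at least the distance from $y$ to $\R\hat x$, we get $\|v\|^2\ge\frac34$ and $|t|\le1+\|v\|\le3\|v\|$. Therefore
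$$(Gy,y)\ge\|v\|^2-0.03\,(2|t|\|v\|+t^2)-4\delta^2\ge0.55\|v\|^2-4\delta^2\ge\tfrac13 .$$
This proves the claim.

\smallskip
\textit{Step 2.} We take a first order step, which gains in case (i), together with a second order step, which gains in case (ii). Both come from applying functions of $G$ to one vector, and this keeps them from interfering.

Put $a_0=\delta^2/(12M)$, $c=a_0/(8+8a_0)$ and $\epsilon=\min\{c/2,\sqrt{a_0}\}$. Let
$$R=((M+1)I-G)^{-1},\qquad B=(G-\tfrac15I)_+ ,$$
where the subscript denotes the positive part. Both are norm continuous in $p$. Moreover
\begin{equation}\label{eq:R}
0\le R\le I,\qquad G\ge-R^{-1},\qquad R^{-1}\le3M(I+T^*T).
\end{equation}
Choose $\tilde g$ by Lemma \ref{lem:position}, applied on $P'$ to $B$, $g$ and $\epsilon$.

Let $\nu(p)$ be the supremum of the numbers $t$ such that $G\ge t$ on a real subspace of dimension $d+1$. This function is continuous. Choose a continuous $\chi:P'\to[0,1]$ that equals $1$ where $\nu\ge\frac13$ and $0$ where $\nu\le\frac14$. On the open set where $\nu>\frac15$, which contains the support of $\chi$, the rank of $B$ exceeds $d$, and so $B\tilde g\neq0$. Define
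$$a=(R\tilde g,\tilde g),\qquad y_1=\frac{R\tilde g}{2+2a},\qquad y_2=\chi\,\frac{B\tilde g}{\|B\tilde g\|},\qquad y=y_1+y_2,$$
with $y_2=0$ where $\chi=0$. Then $y$ is continuous, and $\|y\|\le2$ because $\|R\tilde g\|^2\le a$.

By \eqref{eq:R},
$$(\tilde g,y_1)+(Gy_1,y_1)\ge\frac{a}{2+2a}-\frac{a}{(2+2a)^2}\ge\frac{a}{4+4a}.$$
The operators $B$ and $BGR$ are nonnegative functions of $G$, so $(\tilde g,y_2)\ge0$ and $(Gy_1,y_2)\ge0$. Since $G\ge\frac15$ on the range of $B$, we also have $(Gy_2,y_2)\ge\chi^2/5$. Altogether,
\begin{equation}\label{eq:total}
(g,y)+(Gy,y)\ge\frac{a}{4+4a}+\frac{\chi^2}{5}-2\epsilon .
\end{equation}
In case (ii), $\chi=1$. In case (i), \eqref{eq:R} gives $\|R^{1/2}g\|\ge\delta/\sqrt{3M}=2\sqrt{a_0}$, and hence $a=\|R^{1/2}\tilde g\|^2\ge a_0$. In both cases \eqref{eq:total} is at least $2c-2\epsilon\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
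It is enough to construct $y$ on the open set where $\tau>0$, because the bound $\|y\|\le C\sqrt\tau$ makes its extension by zero continuous. Dividing $x$ by $\sqrt\tau$ and $\xi$ by $\tau$, we may assume that $\tau=1$ and $|\xi|\le\frac12$. Let $Z=Q(x)+(1,\xi)$. Put $\beta=c^2/(600M^2)$ and $\theta=1-\beta$.

We claim the following. If $\rho>0$ is a constant and $x'$ is a continuous map with
\begin{equation}\label{eq:invariant}
|Z-Q(x')-\rho e_0|\le\rho/2,
\end{equation}
then there is a continuous $E$-valued $y'$ with $\|y'\|\le2\sqrt\rho$ such that \eqref{eq:invariant} holds for $x'+y'$ and $\theta\rho$.

By homogeneity we may take $\rho=1$. Let
$$\zeta=Z-Q(x')-\theta e_0,\qquad b=\max\{|\zeta|-\theta/2,\,0\}.$$
Then $|\zeta-\beta e_0|\le\frac12$, so $b\le3\beta/2$. Where $b=0$ we put $y'=0$. On the open set $P'$ where $b>0$, let $w=\zeta/|\zeta|$. There
$$\tfrac12(1-\beta)-\beta w_0<|\zeta|-\beta w_0=w\cdot(\zeta-\beta e_0)\le\tfrac12,$$
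so $w_0>-\frac12$. Let $y'$ be given on $P'$ by Lemma \ref{lem:step}, with $h=2b/c\le1$. The bound $\|y'\|\le2\sqrt h$ makes $y'$ continuous everywhere. On $P'$ we have $196M^2b/c^2\le\frac12\le2|\zeta|$, and therefore
$$|\zeta-\Delta|^2\le|\zeta|^2-4b|\zeta|+\frac{196M^2b^2}{c^2}\le|\zeta|^2-2b|\zeta|\le(|\zeta|-b)^2=\frac{\theta^2}{4}.$$
This proves the claim.

Inequality \eqref{eq:invariant} holds for $x'=x$ and $\rho=1$. Applying the claim repeatedly gives continuous corrections of norm at most $2\theta^{i/2}$, $i\ge0$. Their sum $y$ converges uniformly. It satisfies $Q(x+y)=Z$ and $\|y\|\le2/(1-\sqrt\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that, after an invertible affine change of coordinates in $\R^m$, the origin is interior to $K(A)$ and the constant family $A$ satisfies the hypotheses of Theorem \ref{thm:lift} with $r=d=m$. In case (a), translate an $m$-deep point to the origin and take $k=m$ and $E=\HH$.

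In case (b) we remove combinations of small rank one at a time, as in the usual rank reduction for systems of forms (compare \cite{GT}). We construct subspaces $U_j\subset\R^{m+1}$ of dimension $j$ such that $E_j=\bigcap_{w\in U_j}\ker A_w$ has codimension $c_j\le(2^j-1)m^2$. Start with $U_0=0$. Suppose that $j<m$ and that, for some $w\notin U_j$, the compression of $A_w$ to $E_j$ has rank less than $m^2$. Then put $U_{j+1}=U_j+\R w$. The restriction of $A_w$ to $E_j$ has rank less than $m^2+c_j$, so $c_{j+1}\le2c_j+m^2$, as required.

The process stops at some $j\le m$. Let $E=E_j$ and $k=m-j$. By (b), $\dim\HH\ge2^mm^2$, so $\dim E\ge m^2$, and in particular $e_0\notin U_j$. After an affine change of coordinates, $U_j$ is spanned by the last $j$ coordinate vectors. Then $A_iE=0$ for $i>k$. If $k\ge1$, every nontrivial combination of the compressions of $I,A_1,\ldots,A_k$ to $E$ has rank at least $m^2>(k+1)(m-1)$. By Lemma \ref{lem:deep} the compressed $k$-tuple has an $m$-deep point, which we translate to the origin of $\R^k$. The hypotheses of Theorem \ref{thm:lift} now hold; if $k=0$, the condition involving $\gamma$ is vacuous.

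Suppose that the origin were not interior to $K(A)$. Then $u\cdot A\le0$ for some unit vector $u$. Compressing to $E$ shows that $u_1=\dots=u_k=0$. So $u\cdot A$ vanishes on $E$, and $-u\cdot A$ is a supporting operator of rank at most $c_j<2^mm^2$. An affine change of coordinates only rescales the supporting operators, so this contradicts (b).

Now let $z_0=0$, and let $s$ be a continuous selection on $X\subseteq\partial K(A)$. Let $P$ be the union of the segments $[0,z]$, $z\in X$, and let $\rho$ be the Minkowski functional of $K(A)$. Define
$$x(z)=\sqrt{\rho(z)}\;s\big(z/\rho(z)\big)\quad(z\ne0),\qquad x(0)=0 .$$
This map is continuous on $P$, and $Q(x(z))=(\rho(z),z)$. Apply Theorem \ref{thm:lift} with $\tau=1-\rho$ and $\xi=0$. We obtain a continuous $y$ with $Q(x(z)+y(z))=(1,z)$, and $y=0$ on $X$. Thus $x+y$ is a continuous selection extending $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
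Each supporting operator has a kernel of dimension $\mu$, so (a) or (b) holds. In particular $K(A)$ has nonempty interior. By Lemma \ref{lem:boundary}, a continuous selection on $F(A)$ restricts to $\partial K(A)$ and gives a unit section of $\EE_A$. Conversely, a unit section gives a selection on $\partial K(A)$, which extends to $K(A)$ by Theorem \ref{thm:main}. A complex line bundle has a nowhere zero section exactly when its first Chern class vanishes, and $H^2(S^{m-1};\Z)=0$ unless $m=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:generic} there is an $m$-deep point. If some $\lambda_1(u)$ is a multiple eigenvalue, Lemma \ref{lem:crossing} shows that $m\ge4$, that $F(A)$ is not convex, and that there is no continuous selection. Otherwise Theorem \ref{thm:bundle} applies with $\mu=1$. This proves (1). For $m\ge4$ it gives a selection, which by its construction is defined on all of $K(A)$. Hence $F(A)=K(A)$ is convex, and (2) follows.
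\end{proof}

\begin{remark}
Simplicity of all $\lambda_1(u)$ is stable under small perturbations, and so is the value of $c(A)$. The three spin matrices of size $n$ have $|c(A)|=n-1$, since $\EE_A$ is the $(n-1)$st power of the Hopf line bundle. The tuple \eqref{eq:arrow} below with $r=1$, padded with zeros, has a trivial line bundle $\EE_A$. If $m\ge4$, let $A_1,A_2,A_3$ be the Pauli matrices and $A_4=I_2$, all padded with zeros. The double top eigenvalue of $A_4$ persists, for a nearby $u$, under perturbation, by the implicit function theorem. So every alternative in Theorem \ref{thm:generic} occurs on an open set.

For a generic triple with $n\ge9$, the bundle $\EE_A$ is trivial over the complement of a point. Theorem \ref{thm:main} then gives a continuous selection on $F(A)\setminus[z_0,z_1]$, for any $3$-deep point $z_0$ and any boundary point $z_1$. The segment can be chosen to miss any given point. Hence $f_A^{-1}$ is weakly continuous everywhere, even when $c(A)\ne0$.
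\end{remark}

Theorem \ref{thm:lift} also gives selections that vary continuously with the operators.

\begin{theorem}\label{thm:parameters}
Let $P$ be a compact metric space of dimension at most $2r-m$. Let $A(p)$ be a norm continuous family of $m$-tuples, and let $z:P\to\R^m$ be continuous, with $z(p)$ an $r$-deep point for $A(p)$. Then every continuous solution of $f_{A(p)}(x(p))=z(p)$ on a closed, possibly empty, subset of $P$ extends to a continuous solution on $P$. In particular, if $2r\ge m$, the fiber of $f_A$ over an $r$-deep point is $(2r-m-1)$-connected.
\end{theorem}

\begin{proof}
Replace $A_j(p)$ by $A_j(p)-z_j(p)I$. By compactness, Theorem \ref{thm:lift} applies with $k=m$ and some $\gamma>0$. Extend the given solution to a continuous map $\tilde x$ from $P$ to the closed unit ball of $\HH$, by Dugundji's theorem. Write $Q(\tilde x)=(\|\tilde x\|^2,q)$, and put $t=\gamma/(\gamma+4|q|)$. Take $x=\sqrt t\,\tilde x$, $\tau=1-t\|\tilde x\|^2$ and $\xi=-tq$. Then $|\xi|=\gamma(1-t)/4\le\gamma\tau/4$, so there is a continuous $y$ with $Q(x+y)=e_0$. On the given closed set, $t=1$ and $\tau=0$, so $x+y=\tilde x$ there. For the last assertion, take $P$ to be a ball and the closed subset to be its boundary.
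\end{proof}

The bound $2r-m$ cannot be raised in general. For the Pauli matrices tensored with $I_r$, $r\ge2$, the origin is $r$-deep. Its fiber is the Stiefel manifold of orthonormal pairs in $\C^r$, and $\pi_{2r-3}$ of this manifold is $\Z$.

\section{Selections That Do Not Extend}

We now show that Theorem \ref{thm:main} needs a hypothesis of the kind we have imposed. On $\HH=\C^r\oplus(\C^r)^m$, consider the tuple with
\begin{equation}\label{eq:arrow}
f_A(a,b_1,\ldots,b_m)=\big(2\,\re\langle a,b_j\rangle\big)_{j=1}^m .
\end{equation}
For a unit vector $u$, the operator $u\cdot A$ has the eigenvalues $1$ and $-1$, each of multiplicity $r$, and its other eigenvalues are zero. The top eigenspace consists of the vectors $(a,u_1a,\ldots,u_ma)$. So $K(A)$ is the unit ball, the origin is $r$-deep, and every supporting operator has rank $mr$. The continuous selections on $\partial K(A)$ are the maps
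$$s_\alpha(u)=2^{-1/2}\big(\alpha(u),u_1\alpha(u),\ldots,u_m\alpha(u)\big),$$
where $\alpha:S^{m-1}\to S^{2r-1}$ is continuous.

\begin{lemma}\label{lem:suspension}
If $s_\alpha$ extends to a continuous selection on $K(A)$, then $\alpha$ is homotopic to a suspension.
\end{lemma}

\begin{proof}
Let $(a(z),b_1(z),\ldots,b_m(z))$ be an extension. By \eqref{eq:arrow}, $a(z)\neq0$ for $z\neq0$. Hence $\alpha$ is homotopic to $\alpha_\epsilon(u)=a(\epsilon u)/\|a(\epsilon u)\|$ for each $\epsilon\in(0,1]$. If $a(0)\ne0$, then $\alpha$ is null-homotopic and we are done.

Otherwise $b_j(0)\neq0$ for some $j$. Put $v=b_j(0)/\|b_j(0)\|$. For small $\epsilon$ we have $\re\langle v,b_j(\epsilon u)\rangle>0$ for all $u$, while $2\,\re\langle a(\epsilon u),b_j(\epsilon u)\rangle=\epsilon u_j$. Thus $\alpha_\epsilon$ omits $-v$ on the hemisphere $u_j\ge0$, and omits $v$ on the hemisphere $u_j\le0$. Compose $\alpha_\epsilon$ with a map, homotopic to the identity, that collapses along meridians everything outside two small caps around $\pm v$ onto the equator between them. The composite sends closed hemispheres into the corresponding closed hemispheres. These are disks, so the composite is homotopic to the suspension of its restriction to the equator.
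\end{proof}

\begin{theorem}\label{thm:sharp}
Let $m=2$ and $r=1$, or let $m$ be divisible by $8$ and $r=m/4$. Then the tuple \eqref{eq:arrow} has a continuous selection on $\partial K(A)$ that does not extend to $K(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:suspension}, we need a class in $\pi_{m-1}(S^{2r-1})$ that is not a suspension. When $m=2$ and $r=1$, a suspension has degree $0$ or $\pm1$, so a map of degree $2$ will do.

In the second case put $\ell=2r-2$. Then $\ell\equiv2\pmod4$ and $m-1=2\ell+3$. James's sequence
$$\pi_{2\ell+2}(S^\ell)\xrightarrow{\ \Sigma\ }\pi_{2\ell+3}(S^{\ell+1})\xrightarrow{\ H\ }\pi_{2\ell+3}(S^{2\ell+1})\longrightarrow\pi_{2\ell+1}(S^\ell)$$
is exact at the prime $2$ \cite{Toda}. The third group is $\Z/2$, and the last map sends its generator to the Whitehead product $[\iota_\ell,\eta_\ell^2]$. This product vanishes when $\ell\equiv2\pmod4$; see \cite{GM} or \cite[(3.4)]{KR}. So some class has nonzero Hopf invariant $H$, and such a class is not a suspension.
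\end{proof}

Thus the depth required in condition (a) is optimal for $m=2$, and it is optimal up to a factor of $4$ when $8$ divides $m$. For these $m$, the rank in condition (b) cannot be lowered to $m^2/4$.

\begin{remark}
Two questions are left open. We do not know whether $2^mm^2$ in condition (b) can be replaced by a polynomial in $m$. Also, Theorem \ref{thm:sharp} concerns prescribed boundary values, so it does not show that the size hypotheses in Theorems \ref{thm:bundle} and \ref{thm:generic} are necessary. For generic triples of size $3\le n\le8$, the condition $c(A)=0$ is necessary for a continuous selection by Lemma \ref{lem:boundary}, but we have proved it sufficient only when there is a $3$-deep point.
\end{remark}

\end{document}
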